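\documentclass[preprint,amsmath,amssymb,prb]{revtex4}

\begin{document}

\title{A sharp bound on sum rule saturation for symmetric convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the infinite square well, the transition between the two lowest states supplies a fraction $256/(27\pi^2)=0.96067\ldots$ of the ground state Thomas-Reiche-Kuhn sum rule. We prove that it supplies at least this fraction in every symmetric convex confining potential in one dimension, and that equality holds only for the infinite well. Neither symmetry nor convexity can be dropped. As a consequence, the first excitation energy alone fixes the mean square position and the second-order Stark shift of the ground state to within $4\%$ throughout this class.
\end{abstract}

\maketitle

\section{Introduction}

Sum rules constrain the total strength of the transitions out of a quantum state, and they do so without requiring a solution of the Schr\"odinger equation. The oldest example is the Thomas-Reiche-Kuhn (TRK) relation.\cite{bethe_jackiw} For the ground state of $\hat H=\hat p^2/2m+V(x)$ it reads
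\begin{equation}
\sum_{k\ge1}f_k=1,\qquad
f_k=\frac{2m}{\hbar^2}(E_k-E_0)\,|\langle 0|x|k\rangle|^2
\qquad\mbox{(TRK sum rule)}.
\label{trk}
\end{equation}
The identity does not say how the total is shared among the oscillator strengths $f_k$. That is the information one needs before replacing a sum over states by its first term.

The sharing has been worked out for a number of soluble models. Belloni and Robinett\cite{br} confirmed the TRK, closure and monopole sum rules for the infinite square well (ISW) and the attractive $\delta$-function, and evaluated the Stark shifts by the same methods. For the $\delta$-function all of the strength lies in the continuum. For the ISW their matrix elements give
\begin{equation}
f_1=f_*\equiv\frac{256}{27\pi^2}=0.96067\ldots
\end{equation}
Later studies treated the quantum bouncer\cite{br_airy} and the symmetric linear potential.\cite{acbr} For the latter, the matrix elements of Ref.~\onlinecite{acbr} give $f_1\approx0.982$. The harmonic oscillator has $f_1=1$.

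The general results known to us concern the opposite extreme, or need further input. Eqn.~(\ref{trk}) implies $f_1\le1$ and the Bertlmann-Martin inequality\cite{bm} $\langle0|x^2|0\rangle\le\hbar^2/(2m\Delta)$, where $\Delta=E_1-E_0$. Pantsialei\cite{pantsialei} has recently discussed the fact that only the oscillator attains these limits, and has bounded $1-f_1$ in terms of $\langle0|x^2|0\rangle$ and the first two level spacings. Such a bound requires these quantities to be known for the potential at hand. For the level spacing itself there are sharp theorems covering whole classes of potentials. At fixed width, the ISW minimizes $\Delta$ among symmetric single wells (Ashbaugh and Benguria\cite{ab}) and among convex potentials (Lavine\cite{lavine}), and Andrews and Clutterbuck\cite{ac} extended the latter bound to all dimensions.

The purpose of this paper is to prove a theorem of that kind for the oscillator strength. We call $V$ a {\it symmetric convex well} if it is even and convex on an interval $(-a,a)$, with $0<a\le\infty$. When $a$ is finite there are infinite walls at $\pm a$, and when $a=\infty$ we require that $V$ not be constant. No smoothness is assumed.

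\medskip
\noindent{\bf Theorem.} {\it For every symmetric convex well,
\begin{equation}
\frac{2m}{\hbar^2}(E_1-E_0)\,|\langle0|x|1\rangle|^2\;\ge\;\frac{256}{27\pi^2}\,.
\label{main}
\end{equation}
Equality holds if and only if $a$ is finite and $V$ is constant on $(-a,a)$.}
\medskip

The ISW value is thus the exact worst case for a class which contains all power laws $|x|^\nu$ with $\nu\ge1$, all even polynomials with positive coefficients, and any of these placed between symmetric walls. No width or energy is held fixed. We have not found this inequality in the literature.

In Sec.~\ref{sec:identities} we express $f_1$ through the variation of the single function $u=(\psi_1/\psi_0)'$. Comparison with the ISW limits how fast $u$ can fall (Sec.~\ref{sec:isw}), and comparison with a concave potential limits how fast it can rise (Sec.~\ref{sec:concave}). In Sec.~\ref{sec:strength} we combine the two limits and apply the result to the closure sum rule and the Stark effect. All of the arithmetic can be checked by hand.

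\section{Identities for the two lowest states}
\label{sec:identities}

Since $f_1$ is dimensionless, we choose units in which
\begin{equation}
\frac{\hbar^2}{2m}=1\qquad\mbox{and}\qquad E_1-E_0=1 .
\end{equation}
The normalized eigenfunctions $\psi_0$ and $\psi_1$ are even and odd respectively. We take both positive on $(0,a)$ and work on $0\le x<a$. We define
\begin{equation}
w=\frac{\psi_1}{\psi_0},\qquad u=w',\qquad
\Omega=\psi_0\psi_1'-\psi_0'\psi_1=\psi_0^2u,\qquad
T(x)=\int_x^a\Omega\,dy .
\end{equation}
The Wronskian satisfies $\Omega'=-\psi_0\psi_1$, and in fact $\Omega(x)=\int_x^a\psi_0\psi_1\,dy$ (see Appendix~\ref{app:limits}). Hence $\Omega$ and $u$ are positive.

Integrating once more gives $T(0)=\frac12\langle0|x|1\rangle$, so that $f_1=4T(0)^2$. We also have $(w\Omega)'=u\Omega-\psi_1^2$. Because $w$ is increasing, $0\le w\Omega\le\int_x^a\psi_1^2\,dy$, so $w\Omega$ vanishes at both ends of the interval. It follows that
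\begin{equation}
\int_0^a\Omega\,u\,dx=\int_0^a\psi_1^2\,dx=\frac12,\qquad
\int_0^a\frac{\Omega}{u}\,dx=\int_0^a\psi_0^2\,dx=\frac12 .
\end{equation}
We now introduce the coordinate $\tau=\ln[T(0)/T(x)]$, which runs from $0$ to $\infty$ and satisfies $\Omega\,dx=T(0)e^{-\tau}d\tau$. Then
\begin{equation}
\frac1{f_1}=\left(\int_0^\infty u\,e^{-\tau}d\tau\right)
\left(\int_0^\infty\frac{1}{u}\,e^{-\tau}d\tau\right).
\label{product}
\end{equation}
The right-hand side is close to $1$ when $u$ is nearly constant. In the language of supersymmetric quantum mechanics,\cite{cks} $\psi_0u$ is the ground state of the partner Hamiltonian, and $f_1$ is its squared overlap with $\psi_0$.

To follow the variation of $u$ we use the functions
\begin{equation}
W=-\frac{\psi_0'}{\psi_0},\qquad n=W',\qquad P=\frac wu=-\frac{\Omega'}{\Omega},\qquad
D=\frac{u'}{u},\qquad R=\frac T\Omega=\frac{dx}{d\tau}\,.
\end{equation}
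The definitions and the Schr\"odinger equation give
\begin{gather}
2W=P+D,\qquad n=W^2-V+E_0,\label{riccati}\\
P'=1-PD,\qquad D'=2n-1+PD,\qquad R'=PR-1,\label{system}
\end{gather}
with $W=P=D=0$ at the origin. The quantity to be estimated is
\begin{equation}
G\equiv-\frac{d\ln u}{d\tau}=-DR .
\end{equation}

We call a symmetric convex well {\it regular} if $a=\infty$ and $V'$ is continuous and bounded. Appendix~\ref{app:limits} shows that for a regular well $W\to\infty$, and that all boundary terms at infinity used below vanish. It also shows that every symmetric convex well is a limit of regular ones, with pointwise convergence of $W$, $n$, $P$, $D$, $R$ and $\tau$. We may therefore assume regularity until the end of Sec.~\ref{sec:concave}, since the non-strict inequalities obtained there pass to the limit.

Consider the three moments of the force
\begin{equation}
\mu_j(x)=\int_x^\infty V'(y)\,[w(y)-w(x)]^j\,\psi_0^2(y)\,dy>0,\qquad j=0,1,2 .
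\end{equation}
They have the closed forms
\begin{equation}
\mu_0=\psi_0^2\,n,\qquad \mu_1=\tfrac12\Omega\,(R-D),\qquad \mu_2=u\,\Omega\,(1-PR).
\label{moments}
\end{equation}
Indeed, the integrals obey $\mu_0'=-V'\psi_0^2$, $\mu_1'=-u\mu_0$ and $\mu_2'=-2u\mu_1$. By Eqns.~(\ref{riccati}) and (\ref{system}) the closed forms obey the same equations, and both sets vanish at infinity. Positivity of the moments gives
\begin{equation}
n>0,\qquad PR<1,\qquad P'=(1-PR)+P(R-D)>0 ,
\label{positive}
\end{equation}
while the Cauchy-Schwarz inequality $\mu_1^2\le\mu_0\mu_2$ gives
\begin{equation}
(R-D)^2\le4n\,(1-PR).
\label{cs}
\end{equation}

\section{The infinite square well}
\label{sec:isw}

In our units the ISW has $a=\sqrt3\,\pi/2$, $\psi_0\propto\cos\theta$ and $\psi_1\propto\sin2\theta$, where $\theta=x/\sqrt3$. Hence $u\propto\cos\theta$, $\Omega\propto\cos^3\theta$, $P=\sqrt3\tan\theta$ and $D=-P/3$. For any well we abbreviate $X=R^2$ and $\Pi=PR$. A star will denote the ISW value of a quantity {\it at the same $\tau$}. With $s=\sin\theta$, elementary integration gives
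\begin{equation}
e^{-\tau}=\frac{(1-s)^2(2+s)}{2},\qquad
X_*=\frac{(2+s)^2(1-s)}{3(1+s)^3},\qquad
\Pi_*=3G_*=1-\frac1{(1+s)^2}\,.
\label{isw_values}
\end{equation}
In particular $G_*(\tau)$ increases from $0$ to $1/4$. We show in three steps that every symmetric convex well satisfies
\begin{equation}
G(\tau)\le G_*(\tau).
\label{fall}
\end{equation}

The first step is a single-crossing argument of the type used in Ref.~\onlinecite{ab}. For $Y=\psi_0\Omega\,(D+P/3)$, Eqns.~(\ref{riccati}) and (\ref{system}) give
\begin{equation}
Y'=2\psi_0\Omega\left(E_0-\tfrac13-V\right).
\end{equation}
Since $V$ is nondecreasing, $Y'$ can change sign only from positive to negative. As $Y$ vanishes at $0$ and at $\infty$, we conclude that $Y\ge0$, so that
\begin{equation}
D\ge-\frac P3\qquad\mbox{and}\qquad\Pi\ge3G .
\label{step1}
\end{equation}

The second step adapts a comparison method familiar from the study of isoperimetric profiles.\cite{profile} We regard $I=\Omega/T(0)=e^{-\tau}/R$ as a function of $p=e^{-\tau}\in(0,1]$. Then $dI/dp=P$, and Eqn.~(\ref{step1}) gives $I\,d^2I/dp^2=-1+PD\ge-1-P^2/3$. For $J=I^{4/3}$ this becomes
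\begin{equation}
\frac{d^2J}{dp^2}\ge-\frac43J^{-1/2},\qquad J(0^+)=0,\qquad\frac{dJ}{dp}(1)=0 .
\end{equation}
The function $J_*$ satisfies the same conditions with equality. At a positive maximum of $J-J_*$, including one at $p=1$, the first derivative would vanish. The second derivative would be at least $\frac43(J_*^{-1/2}-J^{-1/2})>0$, which is impossible. Hence $J\le J_*$, that is,
\begin{equation}
X\ge X_* .
\label{step2}
\end{equation}

For the third step, Eqn.~(\ref{system}) gives $dG/d\tau=X-G+2G\Pi-2nX$. Since $R(R-D)=X+G$, Eqn.~(\ref{cs}) turns this into
\begin{equation}
\frac{dG}{d\tau}\le\Phi(X,\Pi,G)\equiv X-G+2G\Pi-\frac{(X+G)^2}{2(1-\Pi)}\,.
\label{phi}
\end{equation}
The ISW satisfies Eqn.~(\ref{phi}) with equality, as both sides then equal $2(2+s)(1-s)/[9(1+s)^4]$. In terms of $\kappa=(X+G)/(1-\Pi)$ we have
\begin{equation}
\frac{\partial\Phi}{\partial X}=1-\kappa,\qquad
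\frac{\partial\Phi}{\partial\Pi}=2G-\frac{\kappa^2}{2},\qquad
\frac{\partial\Phi}{\partial G}=2\Pi-1-\kappa .
\label{partials}
\end{equation}
The last derivative is at most $1$ whenever $G\ge0$. When $G=G_*$, $X\ge X_*$ and $\Pi_*\le\Pi<1$, the first two are strictly negative, because $G_*<1/4$ and
\begin{equation}
\kappa\ge\kappa_*=\frac{2(2+s)}{3(1+s)}>1 .
\end{equation}

Wherever $G>G_*$, Eqns.~(\ref{step1}) and (\ref{step2}) give $\Pi\ge\Pi_*$ and $X\ge X_*$, and therefore
\begin{equation}
\frac{dG}{d\tau}\le\Phi(X,\Pi,G_*)+(G-G_*)\le\frac{dG_*}{d\tau}+(G-G_*).
\end{equation}
Thus $e^{-\tau}(G-G_*)$ starts at zero and cannot increase while it is positive. This proves Eqn.~(\ref{fall}).

\section{A concave comparison potential}
\label{sec:concave}

The previous section used only the fact that $V$ is nondecreasing for $x>0$. Convexity is needed for a bound in the other direction, namely
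\begin{equation}
G(\tau)\ge-\gamma,\qquad\gamma\equiv0.198 .
\label{rise}
\end{equation}

We obtain it from an auxiliary potential, built by the known device of generating a potential from the ratio of two eigenfunctions.\cite{two_states} Let
\begin{equation}
D_b(P)=0.34\left[1-\frac1{(1+P)^2}\right],
\label{barrier}
\end{equation}
and let $P_\infty>1$ be the unique positive root of $PD_b(P)=1$. The solution of $P_b'=1-P_bD_b(P_b)$ with $P_b(0)=0$ increases to $P_\infty$ as $x\to\infty$. We set
\begin{equation}
W_b=\frac{P_b+D_b(P_b)}2,\qquad n_b=W_b'>0,\qquad V_b=E_0+W_b^2-n_b .
\label{vb}
\end{equation}
Then $W_b$ increases from $0$ to $W_\infty=\frac12(P_\infty+1/P_\infty)>1$, and $\chi=\exp(-\int_0^xW_b\,dy)$ is a decaying solution of $\chi''=(V_b-E_0)\chi$. The form of Eqn.~(\ref{barrier}) was chosen so that {\it $V_b$ is strictly concave for $x\ge0$}. This is verified in Appendix~\ref{app:concavity}.

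Since $n$ and $n_b$ are positive, we can use $W$ as the independent variable in both problems and compare them at equal values of $W\in[0,W_\infty)$. By Eqn.~(\ref{riccati}), $dn/dW=2W-V'/n$, and similarly for $n_b$. At a zero of $n-n_b$ we therefore have
\begin{equation}
V=V_b\qquad\mbox{and}\qquad\frac{d}{dW}(n-n_b)=\frac{V_b'-V'}{n}\,.
\end{equation}

We claim that $V'<V_b'$ at any such zero. Suppose not, and translate the auxiliary problem so that the two corresponding positions coincide at $x_1$. Convexity of $V$ and strict concavity of $V_b$ then give $V>V_b$ for all $x>x_1$, so that
\begin{equation}
\left[\psi_0\chi\,(W-W_b)\right]'=(V_b-V)\,\psi_0\chi<0\qquad\mbox{for }x>x_1 .
\end{equation}
This is a contradiction, since the bracket vanishes both at $x_1$ and at infinity. Hence $n-n_b$ has positive slope at each of its zeros. There is consequently a value $W_1\in[0,W_\infty]$ such that $n\le n_b$ for $W<W_1$, and $n\ge n_b$ for $W_1<W<W_\infty$.

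Next we compare $P$ with $P_b$. With $Q(P,W)=1-2PW+P^2$, they satisfy
\begin{equation}
\frac{dP}{dW}=\frac{Q(P,W)}{n},\qquad\frac{dP_b}{dW}=\frac{Q(P_b,W)}{n_b},
\end{equation}
and $Q(P,W)=P'>0$ by Eqn.~(\ref{positive}). For $W>1$ this positivity keeps $P$ either always above, or always below, both roots $W\pm\sqrt{W^2-1}$. The smaller root tends to zero as $W\to\infty$, while $P$ is positive and increasing, so $P$ lies above the larger one. In particular, $P>P_\infty$ for all $W\ge W_\infty$.

For $W<W_1$ we have $dP/dW\ge Q(P,W)/n_b$ and $P(0)=P_b(0)$. The comparison theorem for first-order differential equations then gives $P\ge P_b$. For $W_1<W<W_\infty$ we have $dP/dW\le Q(P,W)/n_b$ instead. If $P$ were below $P_b$ anywhere in this range, it would stay below up to $W_\infty$, contrary to $P(W_\infty)>P_\infty$.

Thus $P\ge P_b$ for all $W<W_\infty$, and there
\begin{equation}
P+D=2W=P_b+D_b(P_b)\le P+D_b(P).
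\end{equation}
For $W\ge W_\infty$, the inequalities $P'>0$ and $P>P_\infty$ give $D<1/P<D_b(P)$. We conclude that $D\le D_b(P)$ everywhere.

To convert this into a bound on $G$, let $\ell=0.7+0.625P$ and $k=1+P$. The arithmetic-geometric mean inequality gives
\begin{align}
\gamma\ell-D_b(P)&=0.34k^{-2}+0.12375\,k-0.32515\nonumber\\
&\ge3\left(0.34\times0.061875^2\right)^{1/3}-0.32515>0.327-0.32515>0 .
\end{align}
Hence $D\le\gamma\ell$, which implies $P'=1-PD\ge1-P\ell/5$. It follows that
\begin{equation}
P\ell+\tfrac58P'-\ell^2\ge0.135-0.2625P+0.15625P^2>0 ,
\end{equation}
since the quadratic has negative discriminant. Therefore
\begin{equation}
\left(\frac\Omega\ell\right)'=-\Omega\,\frac{P\ell+\frac58P'}{\ell^2}\le-\Omega .
\end{equation}
Integration from $x$ to $\infty$ gives $R\le1/\ell$. Thus $-G=DR\le\gamma$, which is Eqn.~(\ref{rise}).

\section{The oscillator strength and the Stark shift}
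\label{sec:strength}

We now take an arbitrary symmetric convex well, for which we know that $-\gamma\le G\le G_*$. Since $G_*<\gamma$ near the origin, this does not imply $|G|\le G_*$, and a further argument is needed. We introduce the averages
\begin{equation}
r_\pm(\tau)=\int_0^\infty e^{-t}\left[\frac{u(\tau+t)}{u(\tau)}\right]^{\pm1}dt
=\int_0^\infty\exp\left(-t\mp\int_\tau^{\tau+t}G\,d\tau'\right)dt .
\label{rpm}
\end{equation}
They satisfy
\begin{equation}
\frac{dr_\pm}{d\tau}=(1\pm G)\,r_\pm-1,\qquad
r_{+*}\le r_+\le\frac1{1-\gamma},\qquad
\frac1{1+\gamma}\le r_-\le r_{-*}\,,
\label{rbounds}
\end{equation}
and Eqn.~(\ref{product}) states that $1/f_1=r_+(0)\,r_-(0)$. The derivative of $e^{-\tau}(r_+r_--1)$ is $e^{-\tau}(r_+-1)(r_--1)$, and the $r_\pm$ are bounded, so
\begin{equation}
\frac1{f_1}-1=\int_0^\infty h\,e^{-\tau}d\tau,\qquad h\equiv(r_+-1)(1-r_-).
\label{hformula}
\end{equation}
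This is a covariance version of the formula which expresses a variance through the mean residual life.\cite{hall_wellner}

For the ISW, $G_*$ increases from $0$ to $1/4$. By Eqn.~(\ref{rpm}), $r_{+*}$ then decreases to $4/5$ and $r_{-*}$ increases to $4/3$. Their initial values are ratios of integrals of powers of $\cos\theta$, namely $r_{+*}(0)=9\pi/32$ and $r_{-*}(0)=3\pi/8$. Thus $h_*$ increases from $h_*(0)=0.020735\ldots$ to $1/15$. The constant
\begin{equation}
h_\gamma\equiv\frac{\gamma^2}{1-\gamma^2}=0.040803\ldots
\end{equation}
satisfies the three inequalities
\begin{equation}
h_\gamma<\frac1{f_*}-1=0.040934\ldots,\qquad
h_\gamma<2h_*(0),\qquad
(1+\ln2)\,h_\gamma>\frac1{15}\,.
\label{numbers}
\end{equation}
Let $z=(1-\gamma)(r_+-1)/\gamma$, so that $z\le1$. The bounds in Eqn.~(\ref{rbounds}) give
\begin{equation}
h\le h_*\quad\mbox{where }z\le0,\qquad\qquad
h\le h_\gamma z\quad\mbox{where }z\ge0 .
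\label{branches}
\end{equation}
There are now two cases.

{\it Case 1: $h\le h_*$ for all $\tau$.} Eqn.~(\ref{hformula}) gives $f_1\ge f_*$ at once.

{\it Case 2: $h(\tau_1)>h_*(\tau_1)$ for some $\tau_1$.} By Eqns.~(\ref{numbers}) and (\ref{branches}),
\begin{equation}
h_\gamma\ge h_\gamma z(\tau_1)>h_*(\tau_1)\ge h_*(0)>\tfrac12h_\gamma .
\end{equation}
Hence $z(\tau_1)>1/2$. Since $h_*$ is increasing, we also have $h\le h_\gamma$ on $[0,\tau_1]$. If $z$ remains positive beyond $\tau_1$, then $h\le h_\gamma$ everywhere.

Otherwise, let $\tau_2$ be the first zero of $z$ after $\tau_1$. Eqn.~(\ref{rbounds}) and $G\ge-\gamma$ give
\begin{equation}
\frac{d}{d\tau}(1-z)\le(1-\gamma)(1-z)\le1-z .
\end{equation}
Integrating backward from $\tau_2$, we find $1-z\ge e^{\tau-\tau_2}$ on $[\tau_1,\tau_2]$. In particular $\tau_2-\tau_1>\ln2$. On this interval $h-h_\gamma\le-h_\gamma e^{\tau-\tau_2}$, while beyond it $h\le1/15$. Therefore
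\begin{equation}
\int_0^\infty(h-h_\gamma)\,e^{-\tau}d\tau\le
e^{-\tau_2}\left[-h_\gamma\ln2+\frac1{15}-h_\gamma\right]<0 .
\end{equation}
In either event $1/f_1-1\le h_\gamma<1/f_*-1$, so in Case 2 we have $f_1>f_*$ strictly. This proves Eqn.~(\ref{main}).

Suppose finally that $f_1=f_*$. We are then in Case 1, with $h=h_*>0$ for all $\tau$, so $r_+-1$ never vanishes. For large $\tau$ we have $h_*>h_\gamma$, and Eqn.~(\ref{branches}) shows that $r_+-1$ is negative there, hence everywhere. The two positive factors in $h=(1-r_+)(r_--1)$ are each bounded by their ISW values, so each must equal that value. The differential equation for $r_+$ then gives $G=G_*$.

Since $R-D=(X+G_*)/R>0$ and $n\ge0$, Eqn.~(\ref{cs}) shows that $\Pi<1$ even if the well is not regular. Eqn.~(\ref{phi}) thus applies, and reads $\Phi(X_*,\Pi_*,G_*)\le\Phi(X,\Pi,G_*)$. We have $X\ge X_*$ and $\Pi\ge\Pi_*$, so the strict monotonicity found after Eqn.~(\ref{partials}) forces $R=R_*$.

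The relation $dx=R\,d\tau$ now shows that $x(\tau)$, and with it $a$, is that of the ISW. The functions $u$ and $\Omega=T(0)e^{-\tau}/R$ also agree with those of the ISW up to constant factors. Hence $\psi_0^2=\Omega/u\propto\cos^2(x/\sqrt3)$ and $V$ is constant. This completes the proof of the theorem.

The theorem controls every sum which gives less weight to higher states. We restore ordinary units and let $K(\epsilon)$ be nonnegative and nonincreasing for $\epsilon\ge\Delta$. Eqns.~(\ref{trk}) and (\ref{main}) give
\begin{equation}
f_*\,K(\Delta)\le\sum_{k\ge1}f_k\,K(E_k-E_0)\le K(\Delta).
\end{equation}
The choice $K=1/\epsilon$ corresponds to the closure sum rule, and yields
\begin{equation}
\frac{256}{27\pi^2}\,\frac{\hbar^2}{2m\Delta}\;\le\;\langle0|x^2|0\rangle\;\le\;\frac{\hbar^2}{2m\Delta}\,.
\label{closure}
\end{equation}
The choice $K=1/\epsilon^2$ corresponds to the second-order shift produced by a perturbation $Fx$, and yields
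\begin{equation}
\frac{256}{27\pi^2}\,\frac{\hbar^2F^2}{2m\Delta^2}\;\le\;-E_0^{(2)}\;\le\;\frac{\hbar^2F^2}{2m\Delta^2}\,.
\label{stark}
\end{equation}
In the same way, $K=1/(\epsilon^2-\hbar^2\omega^2)$ fixes the dynamic polarizability to within $4\%$ at every frequency below the first resonance.

The upper bounds in Eqns.~(\ref{closure}) and (\ref{stark}) are the known ones.\cite{bm,pantsialei} We do not claim that the lower constants are optimal, but there is little room to raise them. For the ISW, the sums evaluated in Ref.~\onlinecite{br} give $\pi^2/4-3/2\approx0.9674$ and $3(15-\pi^2)/16\approx0.9619$ times the respective upper bounds, to be compared with $f_*\approx0.9607$.

\section{Conclusions and discussion}

We have shown that in a symmetric convex well, all transitions from the ground state other than the lowest carry together at most $1-256/(27\pi^2)$, or about $3.93\%$, of the TRK sum. The two standard textbook systems mark the ends of the allowed range $f_*\le f_1\le1$, with the infinite well at the bottom and the oscillator at the top. In particular, a value $f_1<f_*$ rules out every symmetric convex potential as a one-particle model of the system.

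Both hypotheses are needed. Convexity cannot be weakened to the single-well condition which suffices for the gap theorem of Ref.~\onlinecite{ab}. For $V=-6\,\mathrm{sech}^2x$ (with $\hbar^2/2m=1$) one has $\psi_0\propto\mathrm{sech}^2x$ and $\psi_1\propto\mathrm{sech}\,x\tanh x$, which give $f_1=3\pi^2/32\approx0.925$. The $\delta$-function well has no bound excited state at all. Symmetry cannot be dropped either. The quantum bouncer is convex, but has\cite{br_airy} $f_1=4/(\zeta_2-\zeta_1)^3\approx0.747$, where the $-\zeta_j$ are the zeros of the Airy function.

Two questions remain open here. One is whether the bouncer minimizes $f_1$ among all convex potentials. The other is whether the ISW also supplies the optimal lower constants in Eqns.~(\ref{closure}) and (\ref{stark}).

\appendix

\section{Boundary terms and limits of regular wells}
\label{app:limits}

A regular well grows linearly at infinity, so $\psi_0$, $\psi_1$ and their derivatives decay faster than any exponential. In particular $\Omega\to0$, which gives $\Omega=\int_x^\infty\psi_0\psi_1\,dy$. The combination $\psi_0^2n=\psi_0'^2-(V-E_0)\psi_0^2$ also tends to zero, which establishes the formula for $\mu_0$ and the inequality $n>0$.

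Thus $W$ is increasing, and $\psi_0^2(y)\le\psi_0^2(x)e^{-2W(x)(y-x)}$ for $y>x>0$. Inserting this in $\mu_0$ gives $n\le\sup V'/(2W)$. From $W^2=V-E_0+n$ we see that $W\to\infty$ and $W=O(x^{1/2})$. The function $\phi=\psi_0u=\psi_1'+W\psi_1$ therefore decays faster than any exponential as well. The remaining boundary terms vanish because
\begin{equation}
P\Omega=\psi_0\psi_1,\qquad D\Omega=2W\Omega-\psi_0\psi_1,\qquad
u\Omega=\phi^2,\qquad u\Omega PR=wT\le\int_x^\infty\psi_1\phi\,dy .
\end{equation}

Now let $V$ be any symmetric convex well, with $V(0)=0$. If $a$ is finite, extend $V$ by its limiting value at $\pm a$ and by $+\infty$ outside. The Hamiltonian is defined by the energy $\int(|\psi'|^2+V|\psi|^2)\,dx$, and $\psi_0$ and $\psi_1$ are its minimizers among normalized even and odd functions. Let $\beta(x)=x^2/2$ for $|x|\le1$ and $\beta(x)=|x|-1/2$ otherwise, and put
\begin{equation}
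V_j(x)=\min_y\,[V(y)+j\beta(x-y)],\qquad j=1,2,\ldots
\end{equation}
This standard regularization is even, convex and continuously differentiable. It has $|V_j'|\le j$ and tends to infinity with $|x|$, so it is a regular well. The $V_j$ increase pointwise to $V$, uniformly on compact subsets of $(-a,a)$.

For $i=0,1$ the energies of $V_j$ satisfy $E_{i,j}\le E_i$. The eigenfunctions $\psi_{i,j}$ thus have bounded kinetic energy and bounded expectation value of $V_1$. Any subsequence of them has a further subsequence converging in $L^2$ and weakly in $H^1$. By lower semicontinuity and monotone convergence, the limit has energy at most $\lim_jE_{i,j}\le E_i$ in the potential $V$. It has the parity and sign of $\psi_i$, so it equals $\psi_i$, and $E_{i,j}\to E_i$.

The kinetic and potential energies are separately lower semicontinuous and their sum converges, so $\psi_{i,j}\to\psi_i$ in $H^1$, and hence uniformly. The Schr\"odinger equation then gives locally uniform convergence of the derivatives on $(-a,a)$. The Wronskians converge in $L^1$, so $T_j\to T$, and the relation $\Omega=\int_x^a\psi_0\psi_1\,dy$ passes to the limit. The rescalings needed to give each $V_j$ unit gap tend to the identity. It follows that $W$, $P$, $D$, $R$, $\tau$ and $n=W^2-V+E_0$ converge at every $x\in[0,a)$. Eqns.~(\ref{cs}), (\ref{fall}), (\ref{step1}), (\ref{step2}) and (\ref{rise}), together with $n\ge0$, therefore hold for $V$.

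\section{Concavity of the comparison potential}
\label{app:concavity}

In this Appendix we write $P$ for $P_b$, and a dot denotes $d/dP$. With $q=1-PD_b$ we have $d/dx=q\,d/dP$ and $n_b=q(1+\dot D_b)/2$. Differentiating $V_b$ in Eqn.~(\ref{vb}) gives
\begin{equation}
2V_b'=qB,\qquad B=(1+\dot D_b)(P+2D_b+P\dot D_b)-q\ddot D_b .
\end{equation}
Since $P$ increases with $x$, it suffices to show that $qB$ is a strictly decreasing function of $P\ge0$. All decimals below are exact. With $k=1+P$,
\begin{align}
q={}&-0.34k+1.34+0.34k^{-1}-0.34k^{-2},\\
B={}&k-0.32+0.68k^{-2}-1.5912k^{-3}+2.7336k^{-4}+0.6936k^{-5}-1.156k^{-6},\\
qB={}&-0.34k^2+1.4488k-0.0888-0.68k^{-1}+1.561008k^{-2}-2.830432k^{-3}\nonumber\\
&+2.654992k^{-4}+2.792896k^{-5}-2.24264k^{-6}-0.628864k^{-7}+0.39304k^{-8}.
\end{align}
Differentiating and expanding in powers of $P$, we obtain
\begin{align}
-k^9\frac{d(qB)}{dP}={}&3.0528+18.336P+18.237888P^2-29.927488P^3\nonumber\\
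&-48.555072P^4-15.228P^5+19.462816P^6+28.7632P^7\nonumber\\
&+17.5608P^8+5.3512P^9+0.68P^{10}.
\label{poly}
\end{align}
Every coefficient here exceeds the corresponding coefficient of
\begin{align}
(7P-6)^2&\left(0.08+0.67P+1.91P^2+2.71P^3+2.36P^4+1.37P^5+0.51P^6+0.1P^7\right)\nonumber\\
={}&2.88+17.4P+16.4P^2-30.05P^3-49.09P^4-16.13P^5\nonumber\\
&+18.92P^6+27.89P^7+16.59P^8+4.9P^9 ,
\end{align}
which is nonnegative for $P\ge0$. The polynomial in Eqn.~(\ref{poly}) is therefore positive for $P\ge0$, and $V_b$ is strictly concave.

\end{document}
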